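\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\alt}{\mathsf{A}}
\newcommand{\sym}{\mathsf{S}}
\newcommand{\case}[1]{\smallskip\noindent{\sc #1}\quad}

\begin{document}

\title[Exact bounds for composition length]{Exact bounds for the composition length of linear groups and permutation groups}
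\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B15, 20H30, 20B05}

\begin{abstract}
We determine the largest composition length of an irreducible subgroup of $\GL(d,q)$ for every $d$ and every $q$, and hence that of a completely reducible group with constituents of prescribed dimensions. We do the same for transitive permutation groups of every degree, and for primitive groups of every prime power degree. We also solve a three-part problem of Glasby, Praeger, Rosa and Verret on quasiprimitive and semiprimitive groups.
\end{abstract}

\maketitle

\section{Introduction}

All abstract groups in this paper are finite, and $c(G)$ denotes the composition length of $G$. Glasby, Praeger, Rosa and Verret \cite[Theorems 1.2--1.4]{GPRV} proved that
\begin{align}
c(G)&\le\tfrac43(n-r)&&\text{if $G\le\sym_n$ has $r$ orbits,}\label{old1}\\
c(G)&\le\tfrac83\log_2n-\tfrac43&&\text{if $G\le\sym_n$ is primitive,}\label{old2}
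\end{align}
and that a completely reducible group $H\le\GL(d,p^f)$ with $r$ irreducible constituents satisfies
\begin{equation}\label{old3}
c(H)\le\left(\tfrac83\log_2p-1\right)df-r\left(\log_2f+\tfrac43\right).
\end{equation}
These bounds are attained, but only for special parameters. Equality requires orbit lengths that are powers of $4$ in \eqref{old1}, degree $4^{4^k}$ in \eqref{old2}, and a field of order $2$ or $4$ in \eqref{old3}.

We replace \eqref{old1} and \eqref{old3} by the exact maximum for all values of the parameters (Theorems~\ref{trans} and~\ref{lin}), and \eqref{old2} by the exact maximum for all prime power degrees (Theorem~\ref{prim}). Results on quasiprimitive and semiprimitive groups follow in Subsection~\ref{context}. We first describe the groups that attain the maxima. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

\begin{definition}\label{def}
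\leavevmode
\begin{enumerate}[(a)]
\item Let $R_a=\AGL(1,a)$ for a prime $a$, and let $R_4=\sym_4$. Put $\kappa(a)=c(R_a)$, so that $\kappa(a)=1+\Omega(a-1)$ for primes and $\kappa(4)=4$. Define
\[
t(n)=\max\sum_{i=1}^s\kappa(a_i)\,a_{i+1}\cdots a_s ,
\]
taken over the ordered factorisations $n=a_1\cdots a_s$ into primes and $4$'s; thus $t(1)=0$. For a maximising factorisation, let $W_n$ be the imprimitive wreath product $R_{a_1}\wr\cdots\wr R_{a_s}$. It has degree $n$, and $c(W_n)=t(n)$. Let $T_k=W_{4^k}$, the iterated wreath product of $k$ copies of $\sym_4$.
\item Let $X_q(m)\le\GL(m,q)$ be the normaliser of a Singer cycle, of order $m(q^m-1)$, with three exceptions: $X_3(2)=\GL(2,3)$, $X_4(3)=\mathrm{GU}(3,2)$, and $X_5(2)$ is the normaliser of $Q_8$ in $\GL(2,5)$. Put $\pi_q(m)=c(X_q(m))$. Thus
\[
\pi_q(m)=\Omega(q^m-1)+\Omega(m),
\]
apart from the larger values $\pi_3(2)=5$, $\pi_4(3)=7$ and $\pi_5(2)=6$.
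\item Put $\lambda_2(1)=0$, and for all other $(d,q)$ put
\[
\lambda_q(d)=\max\{\,b\,\pi_q(m)+t(b)\ :\ d=mb,\ q^m>2\,\}.
\]
\end{enumerate}
\end{definition}

The maximum in (a) is reached by using as many $4$'s as possible and listing the factors so that $\kappa(a)/(a-1)$ does not increase; see Section~\ref{s:trans}.

\begin{theorem}\label{trans}
The largest composition length of a transitive group of degree $n$ is $t(n)$. The largest composition length of a permutation group with orbit lengths $n_1,\dots,n_r$ is $t(n_1)+\dots+t(n_r)$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{lin}
For every prime power $q$ and every $d\ge1$, the largest composition length of an irreducible subgroup of $\GL(d,q)$ is $\lambda_q(d)$. The largest composition length of a completely reducible group over $\F_q$ whose constituents have dimensions $d_1,\dots,d_r$ is $\lambda_q(d_1)+\dots+\lambda_q(d_r)$.
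\end{theorem}

This gives the best linear bound over each field.

\begin{corollary}\label{gamma}
The maximum $\gamma_q=\max_{m\ge1}\bigl(\pi_q(m)+\frac43\bigr)/m$ exists. If $H\le\GL(d,q)$ is completely reducible with $r$ irreducible constituents, then
\[
c(H)\le\gamma_q\,d-\tfrac43r ,
\]
and for every $q$ and $r$ equality occurs for infinitely many $d$. Moreover $\gamma_2=\frac53$, $\gamma_3=\frac{19}6$, $\gamma_4=\frac{25}9$, $\gamma_5=\frac{11}3$, and $\gamma_q<\log_2q+\frac43$ for $q\ge7$.
\end{corollary}

\begin{theorem}\label{prim}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For every prime $p$ and every $d\ge1$, the largest composition length of a primitive group of degree $p^d$ is $d+\lambda_p(d)$.
\item If $G$ is primitive and its degree $n>1$ is not a prime power, then
\[
c(G)\le\tfrac{13}3\log_{10}n-\tfrac43 .
\]
Equality holds precisely when $n=10^{4^k}$ and $G=\Aut(\alt_6)\wr T_k$ in product action, for some $k\ge0$.
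\end{enumerate}
\end{theorem}

The proofs use \eqref{old1}--\eqref{old3} and depend on the classification of finite simple groups.

\subsection{Context, discussion, and more results}\label{context}

Fisher \cite{F} gave an early form of \eqref{old1}. A logarithmic bound for primitive groups was stated by Pyber \cite{Pyb} and proved by Guralnick, Mar\'oti and Pyber \cite{GMP}. Lucchini, Menegazzo and Morigi \cite{LMM} obtained a bound of the shape $Cd\log q$ for completely reducible groups. Apart from \eqref{old3}, sharp bounds of that shape with explicit constants are due to Holt and Tracey; we know their work only from the account in \cite[\S1]{MS}. Theorem~\ref{lin} shows that the true maximum is governed by the factorisations of the numbers $q^m-1$, rather than by the size of $q$. Composition factors of particular kinds are studied in \cite{GGLV,MS}.

Our decomposition of a primitive linear group into tensor factors is standard; compare \cite[Theorem 4.1]{GMP} and \cite[\S3]{MS}. The additional step is to compare the group with a wreath product of the same dimension. This comparison is unavailable in prime dimension over $\F_2$, where we need a separate argument (Lemma~\ref{primedim}).

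A transitive group is \emph{quasiprimitive} if all its nontrivial normal subgroups are transitive, and \emph{semiprimitive} if every intransitive normal subgroup is semiregular. A \emph{plinth} is a minimal member of the set of transitive normal subgroups; see \cite{GM,MPR} for the theory of these groups. Problem 1.8 of \cite{GPRV} asks for three things:
\begin{itemize}
\item a sharp bound for imprimitive quasiprimitive groups;
\item the extremal groups for the bound $c(G)\le\frac83\log_2n-3$, proved in \cite[Theorem 1.7]{GPRV} for semiprimitive groups that are not quasiprimitive;
\item a sharp bound for such groups when there is an insoluble plinth.
\end{itemize}
The next two theorems provide these. Throughout we write
\[
\alpha=\frac{10}{3\log_26}=1.2895\cdots,\qquad\beta=\frac{13}{3\log_210}=1.3044\cdots .
\]

\begin{theorem}\label{qp}
If $G$ is an imprimitive quasiprimitive group of degree $n$, then
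\[
c(G)\le\tfrac{10}3\log_6\tfrac n2-\tfrac73 ,
\]
unless $n\in\{15,20\}$ and $c(G)=2$. Equality occurs in degree $2\cdot6^{4^k}$ for every $k\ge0$.
\end{theorem}

The group $\sym_5$ shows that both exceptions are needed. The best coefficient of $\log_2n$ is therefore $\alpha$; in \cite{GPRV} it was located between $0.73\cdots$ and $1.43\cdots$.

\begin{theorem}\label{sp}
Let $G$ be a semiprimitive group of degree $n$ that is not quasiprimitive.
\begin{enumerate}[\rm(a)]
\item We have $c(G)=\frac83\log_2n-3$ precisely when $n=2\cdot4^{4^k}$ for some $k\ge0$ and $G$ is permutationally isomorphic to the group of that degree in \cite[Example 6.2]{GPRV}. This group is $K\rtimes(\GL(2,2)\wr T_k)$, where the regular subgroup $K$ is a central product of $4^k$ copies of $Q_8$.
\item If $G$ has an insoluble plinth, then
\[
c(G)\le\tfrac{13}3\log_{10}\tfrac n2-\tfrac13 .
\]
Equality occurs in degree $2\cdot10^{4^k}$ for every $k\ge0$.
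\end{enumerate}
\end{theorem}

The bounds in Theorems~\ref{prim}(b), \ref{qp} and \ref{sp}(b) are attained infinitely often, but not in every degree. In particular we leave the following open. It involves the indices of the maximal subgroups of all almost simple groups.

\begin{problem}
Find the largest composition length of a primitive group of degree $n$ for each $n$ that is not a prime power.
\end{problem}

\section{Preliminaries}

We often use the inequality $c(G)\le\Omega(|G|)\le\log_2|G|$. Let $B$ be transitive of degree $b$. As in \cite{GPRV}, a subgroup $H\le A\wr B$ is \emph{subwreath} if it projects onto $B$ and the stabiliser in $H$ of a coordinate induces $A$ on that coordinate.

\begin{lemma}[{\cite[Lemma 2.1]{GPRV}}]\label{sub}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $H$ is subdirect in $G_1\times\dots\times G_r$, then $c(H)\le\sum c(G_i)$.
\item If $H$ is subwreath in $A\wr B$, then $c(H\cap A^b)\le b\,c(A)$. Hence $c(H)\le b\,c(A)+c(B)$, and equality forces $H=A\wr B$.
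\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.7]{AG}; see \cite[\S\S2, 5]{GPRV}}]\label{out}
Let $T$ be a nonabelian simple group. If $T\ne\alt_6$ has a proper subgroup of index $a$, then $|\Out(T)|<a/2$. In all cases $|\Out(T)|<|T|/16$.
\end{lemma}

The next two lemmas control almost simple linear groups. For groups of Lie type, we regard $\alt_6$ as $\PSL(2,9)$ and treat the Tits group as sporadic.

\begin{lemma}\label{as}
Let $A\le\PGL(e,\overline{\F}_p)$ be almost simple with irreducible socle $T$. Then $|A:T|\le3e$ and $c(A)\le e$.
\end{lemma}

\begin{proof}
If $e=2$, then $|A:T|\le2$ by Dickson's list of subgroups. Let $e\ge3$. We show that either $|A:T|\le2e$, or $e\ge4$ and $|A:T|\le3e$. In both cases $c(A)\le1+\lfloor\log_2|A:T|\rfloor\le e$. We may assume that $T$ is of Lie type over a field of order $\ell^f$, with $\ell$ prime, since otherwise $|\Out(T)|\le2$.

Suppose $\ell\ne p$. Compare the values of $|\Out(T)|$ in \cite[Tables 5.1.A, 5.1.B]{KL} with the Landazuri--Seitz lower bounds for $e$ in \cite[Table 5.3.A]{KL}. This gives $|\Out(T)|\le2e$, except for $\PSL(3,4)$, where $|\Out(T)|=12$ and $e\ge4$.

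Suppose $\ell=p$. By Steinberg's theorem \cite{St}, the module is a tensor product $V=\bigotimes_{i=0}^{f-1}V_i^{(p^i)}$ of Frobenius twists of uniquely determined restricted modules. Let $u$ be the number of nontrivial $V_i$, and let $R$ be the least dimension of a nontrivial irreducible module for the ambient algebraic group. Then $e\ge R^u\ge uR$.

The standard field automorphism $\phi$ shifts the positions of the nontrivial factors cyclically. So, for a fixed automorphism $x$, at most $u$ of the elements $x\phi^j$ with $0\le j<f$ fix the isomorphism class of $V$. Since $A$ fixes this class, $|A:T|\le u|\Out(T)|/f$. The same tables give $|\Out(T)|/f\le2R$, except in type $D_4$, where $|\Out(T)|/f\le24=3R$.
\end{proof}

Part of the next proof shows that certain modules of odd dimension lie outside the principal series. For the relation between odd degree and the principal series in characteristic zero, see Malle and Sp\"ath \cite{MSp}.

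\begin{lemma}\label{primedim}
Let $m$ be an odd prime, and let $A\le\GL(m,2)$ be almost simple with absolutely irreducible socle $T$. Then $c(A)\le2$.
\end{lemma}

\begin{proof}
Suppose not. Then $|\Out(T)|\ge4$, so $T$ is of Lie type over $\F_s$, where $s=\ell^f$ and $\ell$ is prime. Let $V=\overline{\F}_2^{\,m}$. This module is isomorphic to its Frobenius twist $V^{(2)}$. It is not self-dual, because a nontrivial self-dual irreducible module in characteristic $2$ has even dimension (Fong's lemma \cite{Fo}).

Suppose first that $\ell=2$. As $m$ is prime, $V$ has a single nontrivial Steinberg factor, and $V\cong V^{(2)}$ then forces $f=1$. Since $|\Out(T)|\ge4$, the group $T$ is $D_4(2)$, ${}^2A_n(2)$ or ${}^2E_6(2)$. In the first case all irreducible modules are self-dual, and in the other two $V^{(2)}\cong V^*$. This is a contradiction.

So $\ell$ is odd. Let $(UH,N)$ be the standard split $BN$-pair of $T$, with $U$ a Sylow $\ell$-subgroup and Weyl group $W=N/H$; see \cite{Ca}. Put $Y=C_V(U)$.

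If $\ell=3$, then $\dim Y$ is odd, since nontrivial irreducible $\F_2U$-modules have even dimension. If $\ell\ge5$, let $\widetilde H\ge H$ be the corresponding torus in the group of inner-diagonal automorphisms of $T$. Ordering the orbits of positive roots by height gives an $\widetilde H$-invariant normal series $U=U_0>U_1>\dots>1$ whose factors are additive groups of extensions of $\F_s$. On each factor, $\widetilde H$ induces all nonzero scalars, and $H$ induces at least the squares of $\F_s^*$. (After conjugating by $N$, this need only be checked for simple roots and, in type ${}^2A_{2n}$, for the sum of the two middle simple roots.) Let $y_i$ be the sum of the multiplicities of the nontrivial characters of $U_i/U_{i+1}$ on $C_V(U_{i+1})$. Then $m-\dim Y=\sum y_i$, and the action of $H$ shows that $(s-1)/2$ divides each $y_i$.

\case{Case 1. $Y=0$.} Here $\ell\ge5$, and $(s-1)/2$ divides the prime $m$. So $s=2m+1$, and $s=\ell$ because $(\ell-1)/2$ divides $(s-1)/2$. The Landazuri--Seitz bounds now force $T=\PSL(2,\ell)$, contrary to $|\Out(T)|\ge4$.

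\case{Case 2. $Y\ne0$.} Let $\epsilon=|U|^{-1}\sum_{u\in U}u$, and put $\hat n=\epsilon n\epsilon$ for $n\in N$. These elements span $\mathcal H=\epsilon\,\overline{\F}_2T\,\epsilon$, and $Y=\epsilon V$ is an irreducible $\mathcal H$-module. By the density theorem, the function $\tau(n)=\operatorname{tr}(\hat n|_Y)$ determines $V$ among the irreducible $T$-modules.

We have $h\hat n=\hat nh^n$ for $h\in H$, and $\hat n_1\hat n_2=\widehat{n_1n_2}$ when the lengths in $W$ add. If $n$ represents a simple reflection, with root subgroup $U_a$, then the Bruhat decomposition in rank one gives
\begin{equation}\label{quad}
\hat n\,\widehat{n^{-1}}=\epsilon+\sum_{1\ne u\in U_a}\hat n\,h_u\qquad\text{for suitable }h_u\in H ,
\end{equation}
since $|U_a|$ is odd. Hence every $\hat n$ is invertible in $\mathcal H$. Also $C_Y(O_2(H))$ is a nonzero submodule, so $O_2(H)$ acts trivially on $Y$.

We claim that $\dim Y$ is odd. We may assume $\ell\ge5$. If $x\in O_2(\widetilde H)$, then $n^x\in nO_2(H)$ for all $n\in N$. So $x$ preserves $\tau$, and $V^x\cong V$. For each $i$, some such $x$ inverts $U_i/U_{i+1}$. Mutually inverse characters of this group therefore have equal multiplicities on $C_V(U_{i+1})$, and $y_i$ is even. The claim follows.

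The torus $H$ acts diagonalisably on $Y$. By irreducibility, its eigencharacters form a single $W$-orbit $\theta^W$ and have equal multiplicities. So $|W:W_\theta|$ is odd. The Sylow $2$-subgroups of $W$ are self-normalising: modulo a normal $2$-subgroup, $W$ is a product of symmetric groups or is one of $\mathrm O_6^-(2)$, $\Sp_6(2)$, $\mathrm O_8^+(2)$, and these groups have that property. By the Frattini argument, $W_\theta$ is self-normalising. As $V\cong V^{(2)}$, we have $\theta^2=\theta^w$ for some $w\in W$. Since $\theta$ has odd order, $\theta$ and $\theta^2$ have the same stabiliser. So $w$ normalises $W_\theta$, whence $\theta^2=\theta$ and $\theta=1$.

Thus $H$ acts trivially on $Y$, and \eqref{quad} gives $\hat n^2=1$ on $Y$ for simple reflections. So $n\mapsto\hat n|_Y$ defines a representation of $W$. Every element of $W$ is conjugate to its inverse, so $\tau(n^{-1})=\tau(n)$. But $n\mapsto\tau(n^{-1})$ is the function attached to $V^*$. Hence $V\cong V^*$, a contradiction.
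\end{proof}

\section{Proof of Theorem~\ref{trans}}\label{s:trans}

Concatenating factorisations gives
\begin{equation}\label{tmult}
t(ab)\ge b\,t(a)+t(b).
\end{equation}
Note that $t(2)=1$, and $t(b)\ge2$ for $b\ge3$.

To justify the rule following Definition~\ref{def}, consider two adjacent factors $a,a'$. This order is at least as good as the reverse if and only if $\kappa(a)a'+\kappa(a')\ge\kappa(a')a+\kappa(a)$, that is, $\kappa(a)/(a-1)\ge\kappa(a')/(a'-1)$. Two factors $2$ may therefore be made adjacent, and it is then better to replace them by $4$. For example, $t(4)=4$, $t(8)=9$, $t(9)=8$ and $t(16)=20$.

\begin{proof}[Proof of Theorem~\ref{trans}]
The groups $W_n$ and their direct products attain the stated values. By Lemma~\ref{sub}(a), it remains to show that $c(G)\le t(n)$ for transitive $G$. We use induction on $n$. If $G$ is imprimitive, this follows from Lemma~\ref{sub}(b) and \eqref{tmult}.

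Suppose that $n$ is prime. A minimal normal subgroup $N$ of $G$ is transitive, and it is simple because $n^2$ does not divide $|G|$. Let $P\le N$ have order $n$. By the Frattini argument, $G/N$ is a quotient of $N_G(P)/P$, whose order divides $n-1$. So $c(G)\le1+\Omega(n-1)=t(n)$.

Finally suppose that $G$ is primitive and $n$ is composite. If $n=4$, then $c(G)\le4$. Otherwise apply \eqref{tmult} with $a$ the least prime factor of $n$. This gives $t(n)\ge n/2+2$ for even $n\ge6$, and $t(n)\ge2\sqrt n+2$ for odd $n\ge9$. In both cases $t(n)+1>\frac83\log_2n-\frac43$, so $c(G)\le t(n)$ by \eqref{old2}.
\end{proof}

\section{Proofs of Theorem~\ref{lin} and Corollary~\ref{gamma}}

From \eqref{tmult} we obtain
\begin{equation}\label{lmult}
\lambda_q(a)\ge1\quad\text{and}\quad\lambda_q(ab)\ge b\,\lambda_q(a)+t(b)\qquad\text{whenever }q^a>2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lin}]
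If $q^m>2$, then $X_q(m)$ is nontrivial and irreducible. So $X_q(m)\wr W_b$ is an irreducible subgroup of $\GL(mb,q)$ of composition length $b\,\pi_q(m)+t(b)$. These groups, the trivial group $\GL(1,2)$, and their direct products attain the stated values. By Lemma~\ref{sub}(a), it remains to prove that $c(H)\le\lambda_q(d)$ for irreducible $H\le\GL(d,q)$. We use induction on $d$, the case $d=1$ being clear.

Suppose that $H$ is imprimitive. Then $H$ is subwreath in $A\wr B$, where $A\le\GL(a,q)$ is irreducible, $B$ is transitive of degree $b>1$, and $d=ab$. We have $q^a>2$, since a group of permutation matrices of degree $d>1$ is reducible. By Theorem~\ref{trans} and \eqref{lmult}, $c(H)\le b\,\lambda_q(a)+t(b)\le\lambda_q(d)$.

From now on $H$ is primitive on $V=\F_q^d$.

\case{Step 1. A maximal field.}
Choose $E$ maximal among the subfields of $\operatorname{End}(V)$ that contain $\F_q$ and are normalised by $H$, and let $|E|=q^m$. Put $Z=E^*$. Since $c(HZ)\ge c(H)$, we may assume that $Z\le H$. Let $C=C_H(E)$. Then $H/C$ is cyclic of order dividing $m$, so
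\[
c(H)\le x_0+c(C/Z),\qquad\text{where }x_0=\Omega(q^m-1)+\Omega(m).
\]

Let $N\le C$ be normal in $H$. We claim that the algebra $E[N]\subseteq\operatorname{End}_E(V)$ is a full matrix algebra over $E$. Its radical $J$ is zero, since $JV$ is a proper $H$-submodule. Its central primitive idempotents are permuted by $H$, so by primitivity there is only one. Its centre is thus a field normalised by $H$, and so equals $E$. This proves the claim.

\case{Step 2. Tensor factors.}
Choose $N_1,N_2,\dots$ in turn so that $N_i/Z$ is a minimal normal subgroup of $H/Z$ contained in $C_C(N_1\cdots N_{i-1})/Z$. Step 1 gives $Z(N_i)=Z$. So the centralisers decrease strictly, and the process ends with $C_C(N_1\cdots N_s)=Z$ for some $s\ge0$.

Write $E[N_i]\cong M_{e_i}(E)$, where $e_i\ge2$. These algebras commute, so they generate their tensor product, and $me_1\cdots e_s$ divides $d$. Put $c_i=c(C/C_C(N_i))$. As $C/Z$ is subdirect in $\prod C/C_C(N_i)$, we have
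\begin{equation}\label{sum}
c(H)\le x_0+c_1+\dots+c_s .
\end{equation}

\case{Step 3. The contribution of one factor.}
Call $N_i$ \emph{exceptional} if $N_i/Z$ is abelian and $e_i\le4$. We show that
\begin{equation}\label{factor}
c_i\le e_i-1+t(e_i)\qquad\text{if $N_i$ is not exceptional,}
\end{equation}
and that for exceptional $N_i$ we have $c_i\le4,6,9$ according as $e_i=2,3,4$.

Suppose that $N_i/Z$ is an elementary abelian $\ell$-group. Commutators define a nondegenerate alternating form on it with values in $Z$. So $\ell$ divides $q^m-1$, and $|N_i/Z|=\ell^{2a}$ for some $a$. Representatives of the cosets of $Z$ afford distinct characters under conjugation by $N_i$, so they are linearly independent over $E$. Hence $e_i=\ell^a$.

By Clifford's theorem, $C$ induces on $N_i/Z$ a completely reducible group $X\le\Sp(2a,\ell)$. The kernel of $C/C_C(N_i)\to X$ embeds in $\operatorname{Hom}(N_i/Z,Z)$. Thus $c_i\le2a+c(X)$.

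If $a=1$, then $c_i\le3+\Omega(\ell-1)+\Omega(\ell+1)$. This is $4$ for $\ell=2$ and $6$ for $\ell=3$. For $\ell\ge5$ it is at most $\ell+\Omega(\ell-1)=\ell-1+t(\ell)$. If $a\ge2$, then \eqref{old3} gives $c_i\le\frac{16}3\log_2e_i-\frac43$. For $e_i=4,8,9,16$ this yields $c_i\le9,14,15,20$, while $e_i-1+t(e_i)=16,16,35$ for the last three values. For $e_i\ge25$ it yields $c_i\le e_i-1$.

Suppose instead that $N_i/Z$ is nonabelian. Then $N_i=ZQ_1\cdots Q_k$, where the $Q_j$ are commuting quasisimple groups, conjugate in $H$. Each $E[Q_j]$ is semisimple, and its centre centralises $N_i$. So $E[Q_j]\cong M_e(E)$ for a common value $e\ge2$, and $e_i=e^k$.

The kernel of the action of $C$ on $\{Q_1,\dots,Q_k\}$ induces on $Q_j$ an almost simple group $A_j$. By the Skolem--Noether theorem, $A_j\le\PGL(e,E)$, and its socle is absolutely irreducible. Lemma~\ref{sub}(a) and \eqref{old1} give
\begin{equation}\label{comp}
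c_i\le c(A_1)+\dots+c(A_k)+\tfrac43(k-1).
\end{equation}
By Lemma~\ref{as} and \eqref{tmult}, this is at most $ke+\frac43(k-1)\le e^k+2^k-2\le e^k-1+t(e^k)$. This proves \eqref{factor}.

\case{Step 4. Adding the factors one at a time.}
Put $a_j=me_1\cdots e_j$ and $x_j=x_0+c_1+\dots+c_j$. We prove by induction on $j$ that $x_j\le\lambda_q(a_j)$. Since $a_s$ divides $d$, the theorem then follows from \eqref{sum} and \eqref{lmult}. The case $j=0$ is immediate from the definitions.

Let $j\ge1$. If $q^{a_{j-1}}>2$, then by \eqref{lmult} it suffices that
\[
c_j\le(e_j-1)\,\lambda_q(a_{j-1})+t(e_j).
\]
By Step 3 this holds if $N_j$ is not exceptional. For exceptional $N_j$, it holds if $e_j=2$ and $\lambda_q(a_{j-1})\ge3$, or if $e_j\in\{3,4\}$ and $\lambda_q(a_{j-1})\ge2$. An exceptional factor can occur only if $q^m>2$, and then $\lambda_q(a_{j-1})\ge3$ for $j\ge2$ by \eqref{lmult}. So only $j=1$ remains, in the following three situations.

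(i) \emph{$N_1$ is exceptional, $e_1=2$ and $x_0\le2$.} Here $q$ is odd, so $m=1$ and $x_1\le\Omega(q-1)+4$. If $q\in\{3,5\}$, this bound equals $\pi_q(2)$. Otherwise $q-1$ is twice an odd prime. Then $q+1$ is a proper multiple of $4$, so $\pi_q(2)=\Omega(q-1)+\Omega(q+1)+1\ge x_1$.

(ii) \emph{$N_1$ is exceptional, $e_1\in\{3,4\}$ and $x_0=1$.} Here $m=1$ and $q-1$ is the prime dividing $e_1$. Either $(q,e_1)=(4,3)$ and $x_1\le7=\pi_4(3)$, or $(q,e_1)=(3,4)$ and $x_1\le10<2\pi_3(2)+t(2)$.

(iii) \emph{$q^m=2$.} Here $Z=1$ and $x_0=0$, so $N_1$ is nonabelian, and in \eqref{comp} we have $A_j\le\GL(e,2)$ with $e\ge3$. If $e$ is prime, then $c(A_j)\le2\le\lambda_2(e)$ by Lemma~\ref{primedim}. If $e$ is composite, then Lemma~\ref{as} gives
\[
c(A_j)\le1+\log_2(3e)\le1+2\sqrt e\le\lambda_2(e).
\]
The last inequality comes from using the least prime factor of $e$ in the definition of $\lambda_2(e)$. Since $\lambda_2(e)\ge2$, it follows from \eqref{comp} and \eqref{lmult} that
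\[
x_1\le(2k-1)\lambda_2(e)\le e^{k-1}\lambda_2(e)\le\lambda_2(e^k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gamma}]
Fix $q$. The exponent of a fixed prime in $q^m-1$ is $O(\log m)$, and the primes exceeding $y$ contribute at most $m\log q/\log y$ to $\Omega(q^m-1)$. Hence $\pi_q(m)/m\to0$, and $\gamma_q$ exists.

Apart from the three exceptional pairs, $(\pi_q(m)+\frac43)/m<\log_2q+\frac43$. For even $q$ we may replace $\log_2q$ by $\log_3q$. This gives the assertions about $\gamma_q$ for $q\ge3$. For $q=2$, the values at $m=1,2$ are $\frac43,\frac53$, and those at $m\ge3$ are less than $\log_32+1<\frac53$.

By \eqref{old1}, $b\,\pi_q(m)+t(b)\le\gamma_qmb-\frac43$, and also $\lambda_2(1)<\gamma_2-\frac43$. The bound now follows from Theorem~\ref{lin}. It is attained by direct products of groups $X_q(m)\wr T_k$, where $m$ realises $\gamma_q$.
\end{proof}

\section{Proof of Theorem~\ref{prim}}

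We use the O'Nan--Scott theorem in the form given in \cite[\S5]{GPRV}. A non-affine primitive group $G$ of degree $n$ is subwreath in $A\wr B$ in product action, where $n=a^b$ and $B$ is transitive of degree $b\ge1$. The \emph{component} $A$ is primitive of degree $a$, and it is almost simple or of simple diagonal type (which includes holomorph simple type). If $A$ is almost simple with socle $T$, then $T^b$ is the unique minimal normal subgroup of $G$. Define
\[
\eta(A)=\alpha\log_2a-c(A)-\tfrac43 .
\]

\begin{lemma}\label{list}
We have $\eta(A)\ge1$ unless $A$ is almost simple and appears in the following table. Here $R$ is a point stabiliser in the socle of $A$.
\[
\begin{array}{c|c|c||c|c|c}
(a,c(A))&\eta(A)\ge&R&(a,c(A))&\eta(A)\ge&R\\\hline
(5,1)&0.66&\alt_4&(9,2)&0.75&\alt_8,\ 2^3{:}7\\
(5,2)&-0.34&\alt_4&(10,2)&0.95&\alt_9,\ 3^2{:}4,\ \sym_3\\
(6,2)&0&\alt_5,\ \mathsf D_{10}&(10,3)&-0.05&3^2{:}4\\
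(7,2)&0.28&\alt_6&(17,3)&0.93&2^4{:}15\\
(8,2)&0.53&\alt_7,\ 7{:}3&&&
\end{array}
\]
The entries $(5,2)$ and $(10,3)$ are $\sym_5$ and $\Aut(\alt_6)$.
\end{lemma}

\begin{proof}
Suppose that $A$ is of simple diagonal type, with socle $T^k$ and $a=|T|^{k-1}$. Then $A/T^k\le\Out(T)\times\sym_k$. Lemma~\ref{out} and \eqref{old1} give $c(A)\le k+\log_2|T|-4+\frac43(k-1)$. Hence
\[
\eta(A)\ge(\alpha(k-1)-1)\log_2|T|-\tfrac73k+4\ge(\alpha-1)\log_260-\tfrac23>1 .
\]

Let $A$ be almost simple, and put $c=c(A)$. Then $\eta(A)\ge1$ if and only if $a\ge6^{(3c+7)/10}$. For $c=1,2,3,4,8$ this means $a\ge6,11,18,31,259$, respectively. If $c\ge9$, then $a>2^c>6^{(3c+7)/10}$ by Lemma~\ref{out}. So we may assume that $a\le258$.

The primitive groups of these degrees are listed in \cite{CQR}. The almost simple ones have $c\le4$, and $c\le3$ if $a\le30$. For $a\le17$ they have $c\le2$, except for $\Aut(\alt_6)$ in degree $10$ and $\mathrm{P\Gamma L}(2,16)$ in degree $17$. The table follows.
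\end{proof}

Since $\beta>\alpha$, Lemma~\ref{list} shows that $c(A)+\frac43\le\beta\log_2a$ unless $(A,a)=(\sym_5,5)$, with equality only for $(\Aut(\alt_6),10)$. By Lemma~\ref{sub}(b) and \eqref{old1}, a non-affine primitive group $G$ therefore satisfies
\begin{equation}\label{na}
c(G)\le\beta\log_2n-\tfrac43\qquad\text{unless its component is $\sym_5$ of degree $5$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{prim}]
(b) Here $G$ is non-affine and $a\ne5$, so \eqref{na} applies. Equality holds exactly when $A=\Aut(\alt_6)$, $a=10$, $G=A\wr B$ and $c(B)=\frac43(b-1)$. By \cite[Theorem 1.2]{GPRV}, the last condition means that $B=T_k$ for some $k$.

(a) By Theorem~\ref{lin}, the maximum over the affine groups is $d+\lambda_p(d)$. Let $G$ be non-affine. Its component $A$ has degree $a=p^m\ge5$, with $d=mb$, and so is almost simple, with socle $T$ say. It suffices to prove that $c(A)\le m+\pi_p(m)$, for then $c(G)\le d+b\,\pi_p(m)+t(b)\le d+\lambda_p(d)$. This is clear if $c(A)\le2$.

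By Guralnick's theorem \cite{Gu} on subgroups of prime power index, one of the following holds:
\begin{itemize}
\item $T$ is $\alt_a$, $\PSL(2,11)$, $\mathrm M_{11}$, $\mathrm M_{23}$ or $\mathrm{PSU}(4,2)$;
\item $T=\PSL(e,\ell^f)$ acts on points or hyperplanes, with $e$ and $\ell$ prime and $p^m=(\ell^{ef}-1)/(\ell^f-1)$.
\end{itemize}
In the first case $c(A)\le2$. In the second, $A\le\mathrm{P\Gamma L}(e,\ell^f)$, so $|A:T|$ divides $ef$. If $\ell^{ef}-1$ has a primitive prime divisor, then this divisor is $p$. So $ef$ divides $p-1$, and $c(A)\le1+\Omega(p-1)\le m+\pi_p(m)$. Otherwise Zsigmondy's theorem gives $ef=2$ or $\ell^{ef}=64$. As $21$ is not a prime power, $T$ is then $\PSL(2,\ell)$ or $\PSL(2,8)$, and $c(A)\le2$.
\end{proof}

\section{Proofs and examples for Theorems~\ref{qp} and~\ref{sp}}

The component $\sym_5$ of degree $5$ violates both of the inequalities that we need. The next lemma will show that little is left of its advantage once the degree is enlarged.

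\begin{lemma}\label{a4}
Let $L=\alt_4^b\le H\le\sym_4\wr\sym_b$, where $H$ is transitive on the coordinates, and let $|(H\cap\sym_4^b):L|=2^w$. Suppose that $U<L$ and $H=LN_H(U)$. Then either $|L:U|=4^b$, or $3^j$ divides $|L:U|$ for some $j\ge\max(w,1)$.
\end{lemma}

\begin{proof}
The subgroup $O=O_2(L)$ is minimal normal in $H$. If $UO=L$, then $H=ON_H(U)$, so $U\cap O$ is normal in $H$. Hence $U\cap O=1$ and $|L:U|=4^b$.

Otherwise $L/UO$ is an $\F_3H$-module of some dimension $j\ge1$. The group $(H\cap\sym_4^b)/L$ acts faithfully and diagonally on $L/O=\F_3^b$, through $b$ characters of order at most $2$. By transitivity no coordinate axis lies in $UO/O$, so all these characters occur in $L/UO$. Thus at most $j$ of them are distinct, and $w\le j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qp}]
Let $\delta$ be a maximal proper block containing a point $\omega$, and put $h=|\delta|\ge2$. The action of $G$ on the translates of $\delta$ is faithful and primitive. It is not affine, since an abelian minimal normal subgroup would be regular in both actions. Let $A$ be its component, so that $n=a^bh$.

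Put $D=G\cap A^b$ and $\Lambda=b\,c(A)-c(D)\ge0$. By \eqref{old1},
\[
c(G)\le\alpha\log_2(n/h)-b\,\eta(A)-\Lambda-\tfrac43 .
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
b\,\eta(A)+\Lambda+\alpha\log_2(h/2)\ge1 .
\end{equation}
We may assume that $A$ appears in the table of Lemma~\ref{list}. The socle $N$ of $G$ is transitive on points. So $G_\delta=N_\delta G_\omega$, and $N_\omega$ has index $h$ in $N_\delta=R^b$. Note that $\alpha\log_2\frac32>\frac34$. We go through the entries $(a,c(A))$.

\case{Case 1. $(5,1)$, $(7,2)$, $(8,2)$, $(9,2)$, $(17,3)$.} The group $R^b$ has no subgroup of index $2$. So $h\ge3$, and \eqref{goal} holds because $\eta(A)>\frac14$.

\case{Case 2. $(10,2)$.} Here \eqref{goal} holds unless $b=1$ and $h=2$. In that case $n=20$ and $c(G)=2$.

\case{Case 3. $(6,2)$.} Here \eqref{goal} holds if $h\ge4$. Otherwise $R=\mathsf D_{10}$, $A\cong\sym_5$ and $h=2$. If $\Lambda=0$, then $G_\delta$ contains $\AGL(1,5)^b$, whose squares generate $N_\delta$. As $G_\omega$ has index $2$ in $G_\delta$, this gives $N_\delta\le G_\omega$, a contradiction. So $\Lambda\ge1$.

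\case{Case 4. $(5,2)$.} If $b=1$, then $c(G)=2$ and $n=5h\ge15$, and the bound of the theorem holds for $n\ge21$. Let $b\ge2$, and apply Lemma~\ref{a4} with $H=G_\delta$ and $U=N_\omega$. We have $\Lambda=b-w$. If $h=4^b$, then the left side of \eqref{goal} is at least $\alpha(2b-1)-0.34b>1$. Otherwise it is at least
\[
-0.34b+(b-j)+\alpha(j\log_23-1)\ge0.66b+1.04j-1.29>1 .
\]

\case{Case 5. $(10,3)$.} The subgroup $O=O_3(N_\delta)$ is minimal normal in $G_\delta$. If $N_\omega O=N_\delta$, then $h=9^b$ as in Lemma~\ref{a4}, and \eqref{goal} holds.

Otherwise let $R_0=3^2{:}2<R$. As $R_0^b/O$ is the Frattini subgroup of $N_\delta/O$, the image $I$ of $N_\omega$ in $(R/R_0)^b=\F_2^b$ is a proper subspace. It is invariant under $G_\omega$, which is transitive on the coordinates. So no coordinate vanishes on $I^\perp$, and $I^\perp\otimes\overline{\F}_2$ contains a vector $(u_i)$ with no zero entry.

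A point stabiliser in $A$ is $3^2{:}\mathsf{SD}_{16}$, and its quotient by $R_0$ is dihedral of order $8$. Commutators in this quotient define a nondegenerate alternating form $\langle\,,\rangle$ on $A/\alt_6=\F_2^2$, with values in $R/R_0$. Now $D=ND_\omega$ and $[D_\omega,D_\omega]\le N_\omega$. So $D/N\le(\F_2^2)^b$ is totally isotropic for the nondegenerate form $\sum u_i\langle x_i,y_i\rangle$, and it has dimension at most $b$. Thus $\Lambda\ge b$. This forces $b\ge2$, since $\Lambda=0$ when $b=1$. The left side of \eqref{goal} is therefore at least $0.95b>1$.

\smallskip
This proves the bound. Example~\ref{exqp} shows that it is attained.
\end{proof}

\begin{example}\label{exqp}
Let $b=4^k$. Let $G$ consist of the elements $(x_1,\dots,x_b)\sigma$ of $\sym_5\wr T_k$ for which $x_1\cdots x_b$ is even. Its unique minimal normal subgroup is $N=\alt_5^b$. Let $F=\AGL(1,5)$, and choose an epimorphism $\theta\colon F\to\mathbb Z/4$. An element $x\in F$ is an even permutation exactly when $\theta(x)$ is even. Put
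\[
H=\{(x_1,\dots,x_b)\sigma\in F\wr T_k\ :\ \theta(x_1)+\dots+\theta(x_b)=0\}.
\]
Then $NH=G$ and $H<G\cap(F\wr T_k)<G$. So $G$ is quasiprimitive and imprimitive on the $n=2\cdot6^b$ cosets of $H$, and
\[
c(G)=2b-1+\tfrac43(b-1)=\tfrac{10}3\log_6\tfrac n2-\tfrac73 .
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{sp}]
As in \cite[\S6]{GPRV}, let $M$ be maximal among the intransitive normal subgroups of $G$. Then $M$ is nontrivial and semiregular, and $\overline G=G/M$ acts faithfully and quasiprimitively on the $n/|M|$ orbits of $M$. Fix a point $\omega$. Then $G_\omega$ maps isomorphically onto a point stabiliser of $\overline G$.

\smallskip
(a) By \eqref{old2} and Theorem~\ref{qp}, $c(G)\le\frac83\log_2(n/|M|)-\frac43+\log_2|M|$. Suppose that $c(G)=\frac83\log_2n-3$. Then $|M|=2$, and $\overline G$ is primitive and attains \eqref{old2}. By \cite[Theorem 1.3]{GPRV}, $\overline G=V\rtimes L$, where $L=\GL(2,2)\wr T_k$ and $V=V_1\oplus\dots\oplus V_b$, with $b=4^k$ and $V_i=\F_2^2$. The preimage $K$ of $V$ is regular, $G=K\rtimes G_\omega$, and $G_\omega\cong L$.

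Let $O\cong3^b$ be the Sylow $3$-subgroup of the base group of $G_\omega$. Its normal closure $[K,O]O$ is not semiregular, so it is transitive, and $[K,O]=K$. If $K$ were abelian, coprime action would give $C_K(O)=1$, whereas $M\le C_K(O)$. So the $L$-invariant quadratic form $Q\colon V\to M$ given by squaring in $K$ is nonzero. The action of $O$ shows that the $V_i$ are pairwise orthogonal. Also $L$ is transitive on the nonzero vectors of $V_1\cup\dots\cup V_b$, so $Q$ is nonzero on all of them. This determines $Q$, and hence the extension $K$ of $M$ by $V$: it is a central product of $b$ copies of $Q_8$.

The kernel of $\Aut(K)\to\GL(V)$ is isomorphic to $V$, and $G_\omega$ complements it in the preimage of $L$. All such complements are conjugate: $H^1(L,V)=0$, because $O$ is normal of odd order and $C_V(O)=0$. So for each $k$ there is at most one group $G$, up to permutational isomorphism. It exists by \cite[Example 6.2]{GPRV}.

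\smallskip
(b) We must show that $c(G)\le\beta\log_2(n/2)-\frac13$. Let $K$ be an insoluble plinth, let $X\cong S^j$ be a nonabelian chief factor of $G$ inside $K$, and put $C=C_G(X)$. Then $C\cap K<K$. Choose $K_0$ maximal among the normal subgroups of $G$ with $C\cap K\le K_0<K$. It is intransitive, so we may take $M\ge K_0$. Then $K\cap M=K_0$, and $N=KM$ gives a minimal normal subgroup $N/M$ of $\overline G$.

\case{Case 1. $N/M$ is abelian.} Here $N/M$ is regular and is the unique minimal normal subgroup of $\overline G$. So $|N|=n$, and $K=N$ by transitivity. If $C\not\le M$, then $K\le CM$, which gives the contradiction $K=(C\cap K)M=M$. So $C\le K$, and $|C||S|^j\le n$. As $G/C$ lies between $S^j$ and $\Aut(S)\wr\sym_j$, Lemma~\ref{out} and \eqref{old1} give
\[
c(G)\le\log_2|C|+j+j(\log_2|S|-4)+\tfrac43(j-1)\le\log_2n-3 ,
\]
which is smaller than the required bound.

\case{Case 2. $N/M$ is nonabelian, and $\overline G$ is not primitive with component $\sym_5$ of degree $5$.}
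By \eqref{na} and Theorem~\ref{qp}, $c(\overline G)\le\beta\log_2(n/|M|)-\frac43$. Since $|M|\ge2$ and $\beta>1$,
\[
c(G)\le\beta\log_2(n/|M|)-\tfrac43+\log_2|M|\le\beta\log_2(n/2)-\tfrac13 .
\]

\case{Case 3. $\overline G$ is primitive with component $\sym_5$ of degree $5$.}
Here $n=5^b|M|$, $N/M=\alt_5^b$ and $N_\omega\cong\alt_4^b$. Let $|(\overline G\cap\sym_5^b):\alt_5^b|=2^w$. Then $c(G)\le c(M)+w+\frac73b-\frac43$. Since $\beta\log_25=\frac{13}3-\beta$, it suffices to prove that
\begin{equation}\label{goal2}
c(M)+w\le(2-\beta)b+\beta\log_2|M|+1-\beta .
\end{equation}
The right side exceeds $\log_2|M|+b$ by $(\beta-1)(\log_2|M|-b-1)$. So \eqref{goal2} holds if $|M|\ge4^b$, and we assume that $|M|<4^b$.

A normal subgroup of $G$ properly contained in $K$ is semiregular, so its order is at most $n<60^b$. It therefore cannot cover $N/M$, and so it lies in $M$. In particular $K$ is perfect.

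We claim that $K$ centralises $M$. As $K$ is perfect, it is enough to show that $K$ centralises each chief factor $Y$ of $G$ inside $M$. Suppose that it does not. Then $[C_N(Y),K]\le C_K(Y)\le M$, and hence $C_N(Y)\le M$. So $N_\omega\cong\alt_4^b$ acts faithfully on $Y$.
\begin{itemize}
\item If $Y$ is elementary abelian of order $p^e$, then $e\ge2b$. This follows by considering the subgroup $2^{2b}$ when $p$ is odd, and $3^b$ when $p=2$.
\item If $Y$ is a product of $e$ nonabelian simple groups, then $5^b$ divides $e!$, because outer automorphism groups of simple groups are soluble. So $e>b$.
\end{itemize}
In both cases $|Y|\ge4^b$, a contradiction. This proves the claim.

Suppose that $K_\omega=N_\omega$. Then $K=N$ is a perfect central extension of $\alt_5^b$, so $M$ is a $2$-group. The subgroup $M\times K_\omega$ has odd index in $K$, so $K$ splits over $M$ by Gasch\"utz's theorem. This is impossible, as $K$ is perfect and $M\ne1$.

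Hence $K_\omega<N_\omega$. This subgroup is normal in $G_\omega$, and its index $|N_\omega:K_\omega|=|N:K|$ divides $|M|$. By Lemma~\ref{a4}, $3^i$ divides $|M|$ for some $i\ge w$. Since $\beta\log_23>2$,
\[
c(M)+w\le2i+\log_2(|M|/3^i)\le\beta\log_2|M| .
\]
Now \eqref{goal2} follows from $(2-\beta)b+1-\beta\ge3-2\beta>0$.

\smallskip
This proves the bound. Example~\ref{exsp} shows that it is attained.
\end{proof}

Our last example is an instance of the construction of innately transitive groups by Bamberg and Praeger \cite{BP}.

\begin{example}\label{exsp}
Let $b=4^k$. Let $P=\Aut(\alt_6)\wr T_k$ act on $10^b$ points, with socle $N$ and point stabiliser $P_\delta$. Then $N_\delta=(3^2{:}4)^b$. Let $U$ be the kernel of the product of the characters of order $2$ of the $b$ factors. It has index $2$ in $N_\delta$ and is normal in $P_\delta$.

Let $G$ be the permutation group on the $n=2\cdot10^b$ right cosets of $U$ in $N$ generated by $N$, acting by right multiplication, and by $P_\delta$, acting by conjugation. Its point stabiliser is $P_\delta$, so $|G|=2|P|$. It induces $P$ on $N$, so $M=C_G(N)$ has order $2$.

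Now $N$ is a transitive minimal normal subgroup of $G$. Every normal subgroup of $G$ therefore contains $N$ or lies in the semiregular group $M$. Thus $G$ is semiprimitive but not quasiprimitive, its plinth $N$ is insoluble, and
\[
c(G)=1+3b+\tfrac43(b-1)=\tfrac{13}3\log_{10}\tfrac n2-\tfrac13 .
\]
\end{example}

\end{document}
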